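\documentclass[12pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\PP[1][3]{\mathbb P^{#1}}
\newcommand\QQ{\mathbb Q}
\newcommand\MM{\mathcal M}
\newcommand\II{\mathcal I}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Double octics with a given $L$--series]
{Finiteness of certain double octic Calabi--Yau manifolds with a given $L$--series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A double covering of $\PP$ branched along eight planes has a Calabi--Yau
resolution if no four of the planes share a line and no six share a point
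(\cite{CS}). Cynk and Meyer \cite{CM} computed the Hodge numbers of 85 such
arrangements and the $L$--series of the rigid ones, and observed that different
arrangements can have the same $L$--series. The arrangements have since been
classified (\cite{CKC}), and every rigid Calabi--Yau threefold over $\QQ$ is known
to be modular (\cite{GY}). For non--rigid double octics, which have up to nine
moduli, one would like to know whether the $L$--series determines the manifold up
to finitely many possibilities.

Faltings \cite{Fa} proved that only finitely many abelian varieties of given
dimension over a number field have cohomology unramified outside a given finite
set of primes. The corresponding results for K3 surfaces (\cite{An,Ta}) are deduced
from his theorem. For double octics no such reduction is available, since the
family of eight general planes has monodromy dense in $\operatorname{Sp}_{20}$
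(\cite{SXZ}). The $p$--adic method of \cite{LV} goes beyond abelian varieties. It
gives non--density for hypersurfaces of large degree and dimension with good
reduction, and finiteness for hypersurfaces in abelian varieties (\cite{LS}).

Our aim is to prove the analogue of Faltings' theorem for two large classes of
double octics (Theorem~\ref{main}). Over any number field, only finitely many of
them have $H^3$ unramified outside a given finite set. In particular only finitely
many have a given conductor or a given $L$--series. The result covers every member
of the families no.~73--85 of \cite{CM}, which have up to eight moduli, and every
member of the nine--dimensional family no.~72 outside an explicit proper closed
subset. It does not cover all arrangements of eight planes (see
Remark~\ref{limits}). We know of no earlier theorem of this kind for Calabi--Yau
threefolds with many moduli that is not derived from abelian varieties.

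If the arrangement itself had good reduction, finiteness would follow from the unit
equation. The difficulty is that an arrangement can degenerate without any
monodromy on $H^3$ (cf.\ \cite{CvS}). We show that in such a degeneration the orders
of the $70$ minors obey a simple formula, in the spirit of the cluster pictures of
\cite{DDMM}. From this formula we deduce that the part of the boundary with infinite
monodromy is a big divisor. We then apply the Subspace Theorem on \'etale coverings
where this divisor splits into many pieces. The last idea comes from the proof of
Siegel's theorem by Corvaja and Zannier \cite{CZ}. For the count of sections in
higher dimension compare \cite{RV}.

\section{Octic arrangements and their invariants}

By an \emph{octic arrangement} we mean an ordered system $f=(f_1,\dots,f_8)$ of
non--zero linear forms in four variables such that no two of the planes $f_i=0$
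coincide, no four contain a line and no six contain a point. For a quadruple
$I\subset\{1,\dots,8\}$ let $\Delta_I$ be the determinant of the forms $f_i$,
$i\in I$. The \emph{type} of $f$ is the set of $I$ with $\Delta_I=0$. Two quadruples
are \emph{neighbours}, $I\sim I'$, if they have three elements in common.

Let $X_f$ be the double covering $s^2=f_1\cdots f_8$ and $\tilde X_f$ its
Calabi--Yau resolution from \cite[Section~2]{CM}, with the order of the blow--ups
fixed for each type. For $f$ defined over a number field $K$ put
\[H(f)=H^3_{\text{\'et}}(\tilde X_{f,\bar K},\QQ_\ell),\]
where $\ell$ is a fixed prime. The quotient of $\tilde X_f$ by the covering
involution is a blow--up of $\PP$ in points and rational curves, so the involution
acts on $H(f)$ as $-1$. Hence multiplying the equation by $c\in K^*$ twists $H(f)$
by the character of $K(\sqrt c)$.

An \emph{invariant of degree $k$} is an $\SL_4$--invariant rational function of $f$
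which is homogeneous of degree $k$ in each $f_i$. The polynomial invariants define
a projective variety $\MM$, and those of a sufficiently divisible degree embed it.
A system of eight planes is semistable if at most $2$, $4$ and $6$ of them contain
a given plane, line and point respectively. It is stable exactly when it is an octic
arrangement (\cite[Chapter~II]{DO}). The stable systems form a principal bundle over
an open subset of $\MM$ with group
$(\GL_4\times\mathbb G_m^8)/\mathbb G_m\cong\GL_4\times\mathbb G_m^7$. This bundle is
therefore locally trivial in the Zariski topology.

Divide $\{1,\dots,8\}$ into four pairs. The $16$ quadruples containing one element
of each pair will be called \emph{transversals}. They are the vertices of a
four--dimensional cube, and fall into two classes $Q^+,Q^-$ of eight, so that
neighbours lie in different classes. We call
\[\prod_{I\in Q^+}\Delta_I\Big/\prod_{I\in Q^-}\Delta_I\]
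a \emph{quadruple ratio}. It generalizes the cross--ratio of four points on a line.
We shall consider arrangements satisfying one of the following conditions.
\begin{itemize}
\item[(A)] Some quadruple ratio vanishes, i.e., its numerator is zero and its
denominator is not.
\item[(B)] All $\Delta_I$ are non--zero, and the quartic forms on the dual space
which are singular at the eight points $f_i$ form a vector space of the expected
dimension $35-32=3$.
\end{itemize}
Condition (B) is open, and a general arrangement satisfies it by \cite{AH}.

\begin{theorem}\label{main}
Let $K$ be a number field and $S$ a finite set of places of $K$. Up to
$K$--isomorphism there are only finitely many double octics $X_f$, with
$f_1,\dots,f_8$ defined over $K$ and satisfying {\rm(A)} or {\rm(B)}, such that
$H(f)$ is unramified outside $S$.
\end{theorem}

\begin{lemma}
An arrangement with at least one $4$--fold point, and with no triple line and no
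$5$--fold point, satisfies {\rm(A)}.
\end{lemma}
\begin{proof}
By assumption no two quadruples with vanishing minor are neighbours. Let
$\Delta_I=0$ and let $J$ be the complement of $I$. The pairs $(i,j)\in I\times J$
with $\Delta_{(J\setminus j)\cup i}=0$ form a partial matching. Choose a perfect
matching of $I$ with $J$ disjoint from it. The eight transversals in the class
opposite to $I$ are neighbours of $I$ or of $J$, and their minors are non--zero.
\end{proof}

Thus (A) holds for all arrangements with the numerical data no.~73--85 of
\cite{CM}. It also holds for some arrangements with triple lines. For example, let
the planes $1,2,3$ share a line and the planes $1,4,5,6$ share a point, with no
further incidences, and take the pairs $12$, $34$, $57$, $68$.

For condition (B) we need an invariant attached to the classical problem of quartic
surfaces with eight assigned nodes.

\begin{lemma}\label{theta}
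There is a polynomial invariant $\Theta$ of degree $6$ which is non--zero at every
arrangement satisfying {\rm(B)}, and which vanishes whenever three planes share a
line or five planes share a point.
\end{lemma}
\begin{proof}
Regard the $f_i$ as vectors in a four--dimensional space $V$. Let
\[\varepsilon_2:\Sym^2V^*\to\mathbb C^8,\qquad
\varepsilon_4:\Sym^4V^*\to(V^*)^8\]
take the values of a quadric, resp.\ the gradients of a quartic, at the $f_i$.
Let $\mathcal U$ be the open subset of $V^8$ where $\varepsilon_2$ is surjective.
Its complement contains no hypersurface. Indeed, the equation of such a hypersurface
would involve some $f_i$, whereas the quadrics through seven general points have a
finite base locus.

On $\mathcal U$ the kernel $\mathcal K$ of $\varepsilon_2$ is a bundle of rank two,
and the maximal minors of $\varepsilon_2$ trivialize $\det\mathcal K$. The map
$\varepsilon_4$ induces a map of bundles of rank $32$
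\[\Sym^4V^*/\Sym^2\mathcal K\longrightarrow(V^*)^8 .\]
As $\det\Sym^2\mathcal K=(\det\mathcal K)^3$, its determinant is a regular
$\SL_4$--invariant function on $\mathcal U$, of degree $4\cdot3-3\cdot2=6$ in each
$f_i$. It extends to a polynomial $\Theta$.

Under (B) the map $\varepsilon_4$ is surjective. So is $\varepsilon_2$, because the
products of three independent quadrics span a space of dimension greater than
three. Hence $\Theta\neq0$.

Three collinear double points impose six conditions on the five--dimensional space
of binary quartics. Five coplanar double points impose $15$ conditions on the
$15$--dimensional space of ternary quartics, and a double conic satisfies them. In
both cases the conditions are dependent, so $\varepsilon_4$ is not surjective. A
general system of either kind lies in $\mathcal U$, so $\Theta$ vanishes on all of
them.
\end{proof}

\section{Degenerations with finite monodromy}

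In this section we fix a smooth complex curve $C$, a point $0\in C$ with local
parameter $t$, and a family of octic arrangements of constant type over
$C\setminus\{0\}$. We assume that \emph{the monodromy around $0$ on
$H^3(\tilde X_t)$ has finite order.}

We allow ourselves to shrink $C$, to make a finite base change, to change the
coordinates by a matrix of rational functions, and to rescale the forms. After a
base change these operations do not alter the family $\tilde X_t$. If all $f_i$ are
regular and non--zero at $0$, with values $\bar f_i$, we call
$F_0=\bar f_1\cdots\bar f_8$ a \emph{limit} of the family. To a limit we attach the
smooth threefold $W=\{s^2=F_0\neq0\}$ and the form $\omega_0=\Omega/s$, where
$\Omega$ is the standard generator of $\Omega^3_{\PP}(4)$.

\begin{lemma}\label{pure}
For every limit, the class of $\omega_0$ lies in the image of
$H^3(\bar W,\mathbb C)\to H^3(W,\mathbb C)$, where $\bar W$ is any smooth
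compactification of $W$.
\end{lemma}
\begin{proof}
The image does not depend on $\bar W$ (\cite[3.2.17]{De}). We may assume that the
monodromy is trivial. Blowing up the family of double coverings in centers lying
over the branch locus, we extend $\tilde X_t$ to a projective family
$\mathcal X\to C$. We can make $\mathcal X$ smooth and its central fibre a simple
normal crossing divisor. It contains the smooth family
$W_t=\{s^2=f_1\cdots f_8\ne0\}$, with $W_0=W$, as an open subset.

For small $t$ each compact $3$--cycle $\gamma$ in $W$ moves to a cycle $\gamma_t$
in $W_t$. The form $\omega_t=\Omega/s$ is holomorphic on $\tilde X_t$. By the local
invariant cycle theorem (\cite[6.2.9]{BBD}) its class extends to the part of
$\mathcal X$ over a small disc. So the functional
$\gamma\mapsto\int_{\gamma_t}\omega_t$ on $H_3(W)$ comes from the cohomology of the
components of the central fibre which compactify $W$. Now let $t$ tend to $0$.
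\end{proof}

\begin{lemma}\label{forbidden}
Every semistable limit is stable. Moreover neither of the octics
\begin{align}
&xyw(z-x-y-w)\,z^4,\label{one}\\
&xy(z-x-y)\,w^2z^3\label{two}
\end{align}
is a limit.
\end{lemma}
\begin{proof}
Blow up the intersections of the planes of a limit to get normal crossings. Along
the divisor over a subspace of codimension $r$ contained in $m$ planes, the form
$\Omega/\sqrt{F_0}$ has order $r-1-m/2$. If the limit is semistable but not stable,
then $\omega_0$ is therefore logarithmic and has a pole. Logarithmic forms inject
into cohomology, and a logarithmic $3$--form whose class comes from $\bar W$ is
holomorphic on $\bar W$ (\cite[3.2]{De}). This contradicts Lemma~\ref{pure}.

For \eqref{one}, $W$ is an open subset of a connected \'etale double covering of the
torus $xyw(z-x-y-w)\neq0$. So it has a smooth toric compactification, and
$H^3(\bar W)=0$. For \eqref{two}, $W=W'\times\mathbb C^*$ with $W'$ an affine
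surface, and $H^3(\bar W'\times\PP[1])$ restricts to zero on $W$. In both cases
Lemma~\ref{pure} would make $\omega_0$ exact.

However, in the chart $z=1$ we have the non--zero integrals
\[\int\frac{dx\,dy\,dw}{\sqrt{xyw(1-x-y-w)}}\qquad\text{and}\qquad
\int\frac{dx\,dy}{\sqrt{xy(1-x-y)}}\cdot\oint\frac{dw}{w},\]
taken over the standard simplex, resp.\ over the standard triangle times a circle.
The square root has monodromy $-1$ around each wall. So the regularization of these
chambers (\cite[Section~3.2]{AK}) gives compact cycles in $W$ with non--zero periods.
\end{proof}

By semistable reduction in geometric invariant theory there is a semistable limit.
From now on we normalize the $f_i$ so that $\bar f$ is semistable, hence an octic
arrangement. Call a triple $T$ \emph{special} if its planes share a line at $t=0$,
and a quintuple $P$ \emph{special} if its planes share a point at $t=0$. For these
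put
\[s_T=\min_{I\supset T}\ord\Delta_I,\qquad s_P=\min_{I\subset P}\ord\Delta_I,\]
where $\ord$ is the order in $t$ and the value $\infty$ is allowed. For a quadruple
$I$ put
\[\sigma(I)=\sum_{T\subset I}s_T+\sum_{P\supset I}s_P,\]
summing over special triples and quintuples.

\begin{proposition}\label{orders}\leavevmode
\begin{enumerate}
\item If $\Delta_I\not\equiv0$, then $\ord\Delta_I=\sigma(I)$.
\item If $\Delta_I\equiv0$ and $\Delta_{I'}\not\equiv0$ for all $16$ neighbours $I'$,
then \[\sum_{I'\sim I}\ord\Delta_{I'}=4\sigma(I).\]
\end{enumerate}
\end{proposition}
\begin{proof}
If $\Delta_I$ is a unit there is nothing to prove. Otherwise the four planes meet
at $t=0$ in a single point, and at most one further plane passes through it. The
unique linear relation between the four forms involves at least three of them.

Number the forms so that $I=\{1,2,3,4\}$, the relation involves
$\bar f_1,\bar f_2,\bar f_3$, and $\bar f_6,\bar f_7,\bar f_8$ do not vanish at the
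point. Then $x=f_1$, $y=f_2$, $w=f_4$, $z=f_8$ are coordinates near $t=0$, and
\begin{equation}\label{coord}
\begin{aligned}
f_3&=\alpha z+\beta w+u_1x+u_2y,\\
f_5&=\gamma z+\mu w+\mu_1x+\mu_2y,
\end{aligned}
\end{equation}
with $u_1,u_2$ units. Let $a>0$, $b\ge0$, $c\ge0$ be the orders of
$\alpha,\beta,\gamma$. We have $\ord\Delta_I=a$.

The only possible special triple in $I$ is $T=\{1,2,3\}$, and the minors containing
it generate the ideal $(\alpha,\beta)$. The only possible special quintuple
containing $I$ is $P=\{1,\dots,5\}$, and its minors generate $(\alpha,\gamma)$. So in
all cases
\[\sigma(I)=\min(a,b)+\min(a,c).\]

(1) Here $a$ is finite. Suppose that $a>b+c$, and substitute $t^ax$, $t^ay$,
$t^{a-b}w$ for $x,y,w$. Then $t^{-a}f_3$ tends to a form with four non--zero
coefficients, while $t^{-c}f_5,f_6,f_7,f_8$ tend to non--zero multiples of $z$. After
rescaling the coordinates this is the limit \eqref{one}, which is impossible.

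Suppose that $a<b+c$ and $b,c>0$. Then $\mu$ is a unit, since otherwise four planes
of $\bar f$ would contain the line $x=y=0$. Choose a rational number $\rho$ with
\[\max(0,a-b)<\rho<\min(a,c),\]
and substitute $t^ax$, $t^ay$, $t^\rho w$ for $x,y,w$. Then $t^{-a}f_3$ tends to a
form in $x,y,z$ with three non--zero coefficients, $t^{-\rho}f_5$ tends to a
multiple of $w$, and $f_6,f_7,f_8$ tend to multiples of $z$. This is the limit
\eqref{two}, which is impossible too.

So either $a=b+c$, or $a<b+c$ and one of $b,c$ is zero. In both cases $\sigma(I)=a$.

(2) Here $\alpha=0$ and $b,c$ are finite, so $\sigma(I)=b+c$. Up to a unit,
$\Delta_{(I\setminus i)\cup j}$ is the product of the coefficient of $f_i$ in the
relation $u_1f_1+u_2f_2-f_3+\beta f_4=0$ and the coefficient of $z$ in $f_j$. The
sum of the orders is $4b+4c$.
\end{proof}

\begin{lemma}\label{ordtheta}
If no $\Delta_I$ vanishes identically, then
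\[\ord\Theta\ge\sum_Ts_T+\sum_Ps_P .\]
\end{lemma}
\begin{proof}
We first describe how special sets can meet.

Two special triples $T\neq T'$ are disjoint. Otherwise they have exactly one common
element and $P=T\cup T'$ is special. By Proposition~\ref{orders} four of the five
minors of $P$ have order greater than $s_P$. Dividing the relation
$\sum_{i\in P}\pm\Delta_{P\setminus i}f_i=0$ by $t^{s_P}$, we get $\bar f_i=0$ for
some $i$, which is absurd.

Two special quintuples $P\ne P'$ have exactly two common elements. Otherwise
$T=P\cap P'$ is a special triple. The functional $g\mapsto t^{-s_T}\det(f_T,g)$ is
non--zero at $t=0$. By Proposition~\ref{orders} it kills all $\bar f_i$ with
$i\in P\cup P'$. This is absurd, because these forms span.

Finally, if a special triple $T$ is not contained in a special quintuple $P$, then
$|T\cap P|\le1$.

It follows that there are at most two special sets of each kind, and that the
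special sets fall into \emph{blocks}, each a single set or a pair $T\subset P$, with
no inclusions between different blocks. There are at most two blocks. Indeed, three
sets from different blocks would be of the form $T,T',P$, forcing $|P|\le4$, or of
the form $P,P',T$, forcing $|T|\le2$.

We now work in the local ring of $V^8$ at $\bar f$. The functions
$\alpha,\beta,\gamma$ of \eqref{coord} are part of a system of local coordinates.
So the locus where a special triple keeps a common line is smooth with ideal
$\II_T=(\alpha,\beta)$, and similarly $\II_P=(\alpha,\gamma)$. To a block attach the
intersection of the ideals of its members. For a pair $T\subset P$ we choose
$T\subset I\subset P$ and get $(\alpha,\beta\gamma)$. Along our family this ideal
has order $a=b+c=s_T+s_P$. Thus the ideal of each block is a complete intersection
of codimension two, its order is the sum of the corresponding numbers $s$, and it
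contains $\Theta$ by Lemma~\ref{theta}.

The loci of two sets from different blocks meet in codimension four. If one of the
sets is a triple, it contains an index outside the other set, and imposes two
conditions on the corresponding form. If both are quintuples, one of them has three
indices outside the other, and imposes one condition on each of two corresponding
forms. So, if there are two blocks, the four generators form a regular sequence,
and the intersection of the two ideals is their product. The lemma follows.
\end{proof}

We now attach an invariant $U$ to each type considered in Theorem~\ref{main}. In
case (A) choose a vanishing quadruple ratio, let $N\subset Q^+$ be the non--empty
set of transversals with vanishing minor, and put
\[U=\prod_{I\in Q^+\setminus N}\Delta_I^{8}\cdot
\prod_{I\in N}\prod_{I'\sim I}\Delta_{I'}\cdot\prod_{I\in Q^-}\Delta_I^{-8}.\]
For planes in general position put
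\[U=\Theta^{-5}\prod_I\Delta_I ,\]
the product being taken over all $70$ quadruples.

\begin{proposition}\label{U}
The function $U$ is an invariant of positive degree, and it is finite and non--zero
at each arrangement of the given type satisfying {\rm(A)}, resp.\ {\rm(B)}. For a
family of such arrangements with finite monodromy, normalized as above, we have
$\ord U\le0$.
\end{proposition}
\begin{proof}
In case (B) the degree is $35-30=5$. A triple lies in five quadruples and a
quintuple contains five. So
$\sum_I\ord\Delta_I=5(\sum s_T+\sum s_P)\le5\ord\Theta$ by
Proposition~\ref{orders} and Lemma~\ref{ordtheta}. The rest is Lemma~\ref{theta}.

In case (A) note that a triple lies either in no transversal or in exactly two, one
from each class. Likewise a quintuple contains no transversal or exactly two, one
from each class. The minors in $Q^-$ are non--zero. So for $t\ne0$ no transversal
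contains the planes of a triple line or is contained in those of a $5$--fold point.
Consequently all neighbours of each $I\in N$ have non--zero minors, $\sigma$ is
finite on transversals, and
\[\sum_{I\in Q^+}\sigma(I)=\sum_{I\in Q^-}\sigma(I).\]

The product $\prod_{I'\sim I}\Delta_{I'}$ has degree $12$ in $f_i$ for $i\in I$ and
degree $4$ in the other forms. This is the degree of $\Delta_I^8$ plus $4$. So $U$
has degree $4|N|$. By Proposition~\ref{orders},
\[\ord U=8\sum_{Q^+\setminus N}\sigma+4\sum_N\sigma-8\sum_{Q^-}\sigma
=-4\sum_{N}\sigma\le0.\qedhere\]
\end{proof}

\section{Unramified fibres of a family}

Let $Y$ be a smooth, geometrically irreducible variety of dimension $n\ge1$ over a
number field $K$, and $\mathcal X\to Y$ a smooth projective family. Let $\bar Y$ be
a smooth projective compactification whose boundary has simple normal crossings.
Denote by $B=B_1+\dots+B_q$ the sum of those geometric components of the boundary
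around which the monodromy on $H^3$ has infinite order. For a finite set of places
$S$, let $\Sigma$ be the set of $p\in Y(K)$ such that the inertia group of each
$v\notin S$ acts on $H^3_{\text{\'et}}(\mathcal X_{p,\bar K},\QQ_\ell)$ through
$\{\pm1\}$.

\begin{theorem}\label{subspace}
If $B$ is big, then $\Sigma$ is not Zariski dense in $Y$.
\end{theorem}
\begin{proof}
We may enlarge $K$ and $S$ at any stage, and we assume that $S$ contains the places
above $\ell$ and $\infty$. We write $h$ for absolute heights and $\lambda$ for local
heights, as in \cite{BG}. Fix a very ample divisor $A$ on $\bar Y$. As $B$ is big,
there is a $\kappa>0$ such that
\begin{equation}\label{big}
h_A\le\kappa h_B+O(1)
\end{equation}
outside a proper closed subset. Fix an integer $\tau>4q\kappa$.

\smallskip\noindent\textbf{Integrality.}
Extend $\bar Y$, its boundary and the family to a smooth projective scheme, a
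relative simple normal crossing divisor and a smooth projective family over the
$S$--integers. Suppose that $p\in Y(K)$ meets some boundary components modulo
$v\notin S$, with multiplicities $m_j>0$. By Abhyankar's lemma
(\cite[XIII, 5.2]{SGA}) an open subgroup of the inertia group at $v$ acts through
\[\exp\Big(t_\ell\sum_j m_jN_j\Big).\]
Here $t_\ell$ is the $\ell$--adic tame character, and the $N_j$ are the logarithms
of the unipotent parts of the local monodromies at a point of the same stratum in
characteristic zero. All positive combinations of the $N_j$ have the same weight
filtration (\cite[Thm.~3.3]{CK}). So $\sum m_jN_j=0$ only if all $N_j$ are zero.
Hence points of $\Sigma$ do not meet $B$ outside $S$, and
\begin{equation}\label{integral}
h_B(p)=\sum_{v\in S}\lambda_{B,v}(p)+O(1)\qquad(p\in\Sigma).
\end{equation}

\smallskip\noindent\textbf{Coverings.}
Let $\Lambda$ be the local system $H^3(\mathcal X_p,\mathbb Z_\ell)$ modulo torsion.
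The bases of $\Lambda/\ell^r\Lambda$, taken up to sign, form a finite \'etale
covering of $Y$. Let $Y'$ be a geometric component of it and
$\pi:\bar Y'\to\bar Y$ the normalization of $\bar Y$ in $Y'$. This is a Galois
covering, say of degree $d$. Its fibres over $\Sigma$ split over fields of bounded
degree unramified outside $S$. By Hermite's theorem we may assume, once $r$ is
chosen, that they consist of $K$--points.

Let $g_j$ be the local monodromy around $B_j$. Its conjugacy class in the monodromy
group is infinite. Otherwise a power of $g_j$ would be a non--trivial central
unipotent element of the connected algebraic monodromy group, which is semisimple
(\cite[4.2.9]{De}).

The connected components of $\pi^{-1}(B_j)$ correspond to the cosets of the image
of the fundamental group of a tubular neighbourhood of $B_j$, with the boundary
removed. This group centralizes $g_j$. So, given $e$, we can choose $r$ such that
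each $\pi^*B_j$ is a sum of at least $e$ disjoint Cartier divisors $E$, permuted
transitively by the Galois group. We call them \emph{pieces}, and assume that they
are defined over $K$.

\smallskip\noindent\textbf{Sections.}
Choose a positive integer $c$ such that all $cA+B_j$ are very ample. For a piece $E$
over $B_j$, the sheaf $\mathcal F=\pi_*\mathcal O_E$ on $B_j$ has rank at most $d/e$.
The sections of $\pi^*(mA)$ vanishing on $\tau mE$ form a subspace of codimension at
most
\[\sum_{i=0}^{\tau m-1}h^0\big(\mathcal F(mA-iB_j)\big)
\le\tau m\,h^0\big(\mathcal F((1+c\tau)mA)\big).\]
As $m\to\infty$ this is at most
\[\frac de\cdot\frac{\tau(1+c\tau)^{n-1}(A^{n-1}\cdot B_j)}{(n-1)!}\,m^n+o(m^n).\]
On the other hand $M=h^0(\pi^*(mA))$ is asymptotic to $d\,(A^n)\,m^n/n!$. Choose
first $e$ and then $m$ large. For each piece $E$ we obtain a basis
$s_{E,1},\dots,s_{E,M}$ of $H^0(\pi^*(mA))$, at least half of which vanishes on
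$\tau mE$.

\smallskip\noindent\textbf{The Subspace Theorem.}
By \cite[Thm.~7.2.2]{BG}, applied to each of the finitely many choices of one piece
for every $v\in S$, we have
\[\sum_{v\in S}\max_E\sum_{i=1}^M\lambda_{s_{E,i},v}(p')\le(M+1)\,m\,h_A(\pi(p'))+O(1)\]
for all $p'\in Y'(K)$ outside a proper closed subset. Let $p'$ lie over
$p\in\Sigma$. The inner sum is at least $\frac12M\tau m\,\lambda_{E,v}(p')-O(1)$.
Since the pieces over each $B_j$ are disjoint,
\[\max_E\lambda_{E,v}(p')\ge\tfrac1q\lambda_{B,v}(p)-O(1).\]
With \eqref{integral} this gives $h_B(p)\le(4q/\tau)h_A(p)+O(1)$. By \eqref{big} and
the choice of $\tau$, the height $h_A$ is bounded on $\Sigma$ outside a proper closed
subset. Northcott's theorem finishes the proof.
\end{proof}

\section{The $L$--series of double octics}

\begin{proof}[Proof of Theorem~\ref{main}]
There are finitely many types, so we fix one. Suppose that the arrangements in the
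theorem give infinitely many points of $\MM$. Let $Y$ be a component of positive
dimension of their Zariski closure. It has a dense set of $K$--points, so it is
geometrically irreducible.

Replace $Y$ by a dense open subset. We may then assume that $Y$ is smooth and
carries a family of arrangements of the given type, all satisfying (A) or all
satisfying (B), whose resolutions form a smooth projective family. The original
double octics are quadratic twists of fibres of this family. So the set $\Sigma$ of
Theorem~\ref{subspace} is dense in $Y$.

Let $U$ be the invariant of Proposition~\ref{U}. Choose $k$ such that the polynomial
invariants $J$ of degree $k\deg U$ embed $\MM$. The quotients $J/U^k$ have degree
zero, so they are regular functions on $Y$.

Take a boundary component of $\bar Y$ with finite monodromy, and a curve meeting it
transversally at a general point. Normalize the family over this curve as in
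Section~3. Then $\ord J\ge0$, and $\ord U\le0$ by Proposition~\ref{U}. So $J/U^k$ has
no pole along this component. Thus the functions $J/U^k$ have poles only along $B$,
and their ratios embed $Y$. Hence $B$ is big, contradicting Theorem~\ref{subspace}.

So only finitely many points of $\MM$ occur. Each of them determines the planes up
to $\GL_4(K)$, and hence $X_f$ up to a quadratic twist. If two twists both have
$H^3$ unramified outside $S$, they differ by a quadratic character unramified outside
$S$. There are finitely many such characters.
\end{proof}

The Euler factor of $H(f)$ at a prime not dividing $\ell$ has degree $\dim H(f)$
exactly when $H(f)$ is unramified there. So we get

\begin{corollary}
Among the double octics over $K$ satisfying {\rm(A)} or {\rm(B)}, with planes
defined over $K$, only finitely many have a given conductor, and only finitely many
have a given $L$--series. In particular only finitely many are related to a given one
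by a correspondence over $K$ inducing an isomorphism on $H^3$.
\end{corollary}

\begin{remark}\label{limits}
Two kinds of arrangements of eight planes are not covered. The first are those in
general position whose dual points are singular on more quartics than expected. They
form a proper closed subset of the family no.~72, independent of $K$ and $S$. The
second are those with a triple line or a $5$--fold point and no vanishing quadruple
ratio. We expect the theorem to hold for them too, but have no proof. Because it uses
the Subspace Theorem, our argument gives no bound for the heights of the
arrangements.
\end{remark}

\end{document}
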